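# Loss-Programmed Quantum Revivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adding loss to a nonlinear optical molecule can destroy photon blockade and then restore it. This revival was predicted to occur once, for weak driving and with imperfect antibunching. Here we prove that one loss rate can steer the photon statistics along any continuous path, to any accuracy. The device contains one Kerr resonator, one monochromatic laser, and passive linear resonators, of which only one has a variable loss. Increasing this loss can revive near-perfect Fock states and Wigner negativity any number of times, or switch between multiphoton blockades of any orders. These effects require a strong nonlinearity. For any nonzero nonlinearity, we further prove that the weak-drive correlation $g^{(2)}(0)$ of a fixed output can take arbitrary prescribed values, including exact zeros, at any finite set of loss rates.

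---

The response of coupled resonators need not weaken steadily as absorption grows. Loss can restore transmission [1] and lasing [2], and Zuo *et al.* [3] found a quantum counterpart of these effects. They studied a weakly driven Kerr resonator coupled to a linear resonator carrying an absorbing nanotip. Adding loss raises $g^{(2)}(0)$ from $0.23$ to $1.42$. Further loss produces two-photon blockade and then restores single-photon blockade (PB), with far less than one photon in the resonator.

Loss has since been used to make one- and two-photon blockade nonreciprocal [4]. Nanotips can also restore PB by changing a mode coupling [5,6]. In a separate line of work, number-selective dissipation stabilizes a chosen Fock state or other nonclassical state [7–11], and the target population can peak at an intermediate damping rate [11]. These results concern a particular state or a particular revival. To our knowledge, it has remained open how often loss can revive a quantum effect, how complete the revivals can be, and which states they can connect.

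Here we answer these questions for photon statistics: every continuous dependence on loss can be approximated. The idea is to use high levels of the Kerr ladder, which remain almost empty, to generate successive powers of the loss rate. These powers then set the populations of the low levels.

We consider a Kerr resonator $\mu$R1, with mode $a$ and photon number $n=a^\dagger a$, coupled to finitely many linear modes $b_m$. In the frame of the laser ($\hbar=1$),

$$
H=H_K+\sum_{m,m'}\Delta_{mm'}b_m^\dagger b_{m'}+\lambda\sum_mJ_m(a^\dagger b_m+b_m^\dagger a),
$$
$$
H_K=\Delta n+\chi a^{\dagger2}a^2+\Omega(a+a^\dagger). \tag{1}
$$

All coefficients are real, $\Delta_{mm'}$ is symmetric, and $\lambda$ sets the overall coupling strength. The master equation is

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\sum_m\gamma_m\mathcal D[b_m]\rho, \tag{2}
$$

where $\mathcal D[o]\rho=o\rho o^\dagger-\{o^\dagger o,\rho\}/2$ and all loss rates are positive. One linear mode, denoted $c$, belongs to the resonator $\mu$R2 carrying the nanotip. Its loss $\gamma=\gamma_2+\gamma_{\rm tip}$ is the only parameter that varies. The model of Ref. [3] is the case with no other linear mode.

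We compare states of $\mu$R1 in the norm

$$
\|\sigma\|_*=\|2^{n/2}\sigma\,2^{n/2}\|_1, \tag{3}
$$

which controls the trace distance and every photon-number moment. A distribution $P$ is identified with the state $\sum_jP_j|j\rangle\langle j|$.

**Theorem 1.** *Fix $\chi>0$, an interval $I=[\gamma_-,\gamma_+]\subset(0,\infty)$, and $\epsilon>0$. Let $P(\gamma)$ be any family of photon-number distributions on $I$ that is continuous in the norm (3). There is a device (1), (2), with all other parameters independent of $\gamma$, such that for every $\gamma\in I$ and every steady state, the reduced state $\rho_1(\gamma)$ of $\mu$R1 obeys*

$$
\|\rho_1(\gamma)-P(\gamma)\|_*<\epsilon. \tag{4}
$$

The proof, in Secs. S1–S3, treats the full master equation at finite drive without truncating the Hilbert space.

As a first example, choose any integer $K\ge1$ and set

$$
P_j=(1-f)\,\delta_{j1}+\frac f2\Big(\delta_{j0}+e^{-2}\frac{2^j}{j!}\Big),\qquad f=\sin^2\frac{\pi K(\gamma-\gamma_-)}{\gamma_+-\gamma_-}. \tag{5}
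$$

The target is the single-photon state at $f=0$ and a classical mixture of coherent states at $f=1$. Up to errors $O(\epsilon)$,

$$
\langle n\rangle=1,\qquad g^{(2)}(0)=2f,\qquad W(0)=\frac2\pi\Big[\frac f2(1+e^{-4})-(1-f)\Big], \tag{6}
$$

where $W$ is the Wigner function. Thus PB and maximal Wigner negativity are destroyed and revived $K$ times, however short the interval $I$. The intensity stays constant, so no classical revival accompanies the quantum ones. The linear modes are essential, since the steady Wigner function of a lone driven Kerr resonator is nonnegative at every loss rate [12].

Other choices of $P(\gamma)$ visit any sequence of Fock states at prescribed loss rates. One can also visit the distributions $(1-q)\delta_{j0}+q\delta_{jm}$ with $m\ge2$ and small $q>0$. These have $g^{(m)}(0)>1$ and $g^{(m+1)}(0)=0$, and so meet the criterion for $m$-photon blockade [13]. The two-state switch of Ref. [3] therefore extends to any sequence of blockade orders.

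The mechanism has three parts. First, the laser dresses the Kerr ladder, with energies $E_j$ and matrix elements $A_{kj}$ of $a$. Emitting one photon into the network can then move the resonator down by any number of levels, or up by one level through four-wave mixing. In the weak-coupling limit, which is of the Davies type [14], the rates are

$$
\lambda^2R_{j\to k}=\lambda^2A_{kj}^2\,[\kappa_0+S(E_j-E_k)],\qquad \kappa=\lambda^2\kappa_0, \tag{7}
$$

where $S$ is the absorption spectrum of the network.

Second, a narrow linear resonator selects each desired transition. If it has its own loss, the rate is independent of $\gamma$. If it loses photons through $\mu$R2, the rate is proportional to $\gamma$.

Third, we arrange $L+1$ high levels so that their small populations are proportional to $1,\gamma,\dots,\gamma^L$, in units $\chi=1$. Each feeds the low levels with adjustable weights, giving

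$$
\langle j|\rho_1|j\rangle\simeq\frac1{(1+\gamma)^L}\sum_{l=0}^L\binom Ll\gamma^lP_j^{(l)}. \tag{8}
$$

The distributions $P^{(l)}$ can be chosen freely. Equation (8) is a Bernstein polynomial in $\gamma/(1+\gamma)$, so it can approximate any continuous target. Related uses of auxiliary states are known in classical probability and kinetics [15,16], and universal approximation has been shown for thermodynamic networks [17]. Here the construction is realized optically, with one nonlinear mode and one variable absorber.

Theorem 1 requires a large ratio $\chi/\kappa$. At a fixed ratio, no passive network can give perfect intracavity PB under weak driving, because $g^{(2)}(0)\ge(1+2|\chi|/\kappa)^{-2}$ (Sec. S4). Interference can remove this restriction, as in unconventional PB [18–20]. We therefore combine the outputs of the linear modes and part of the laser on fixed beam splitters. Up to normalization, the detected field is $a_{\rm out}=\beta+\sum_m\xi_mb_m$, with $\beta\propto\Omega$.

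**Theorem 2.** *Fix any $\chi\neq0$, $\kappa>0$, and $\Delta\ne0$. Choose distinct loss rates $\gamma^{(1)},\dots,\gamma^{(K)}$ in $I$ and any numbers $g_1,\dots,g_K\ge0$. There is a network of $2K+3$ linear modes and a fixed output such that*

$$
\lim_{\Omega\to0}g^{(2)}_{\rm out}(0)\Big|_{\gamma=\gamma^{(k)}}=g_k,\qquad k=1,\dots,K. \tag{9}
$$

*The relative variation of the weak-drive output intensity over $I$ can be made arbitrarily small.*

Alternating $g_k=0$ and $g_k=2$ gives any number of exact revivals of $g^{(2)}(0)=0$, separated by bunched light. This holds at the nonlinearity of Ref. [3] and at any weaker one. The proof is in Sec. S4.

Both theorems establish existence within the rotating-wave, zero-temperature model (2). The construction for Theorem 1 uses widely separated rates and an extremely small $\kappa$. We have not optimized these requirements and do not claim that they can be met in present experiments. The light in Theorem 2 is dim, and only its second-order correlation is prescribed.

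In summary, a single loss rate can select the entire photon-number distribution of a Kerr resonator along an arbitrary continuous path. The revivals can be arbitrarily numerous and arbitrarily close to perfect, and their construction does not rely on an exceptional point. Finding the smallest network and nonlinearity for a given path is the natural next problem.

---

# Supplementary Material for "Loss-Programmed Quantum Revivals"

We derive the dressed spectrum (Sec. S1) and the rate equation (Sec. S2), and then prove Theorem 1 (Sec. S3) and Theorem 2 (Sec. S4). The constant $C$ may change from line to line.

## S1. Dressed eigensystem and transition amplitudes

In Secs. S1–S3 we set $\chi=1$, $\Omega=x$, and $\Delta=1+\sigma$ with $\sigma=\sqrt2$. Then

$$
H_K=D_n+x(a+a^\dagger),\qquad D_j=j(j+\sigma).
$$

Let $0<x\le1/10$. Since $\pm(a+a^\dagger)\le2\sqrt{n+1}$, the min-max principle gives

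$$
|E_j-D_j|\le2x\sqrt{j+1}. \tag{S1}
$$

The eigenvalues are therefore simple. Let $U$ be the real orthogonal matrix of eigenvectors, with $U_{jj}\ge0$. Its entries satisfy

$$
(E_j-D_k)U_{kj}=x\big(\sqrt k\,U_{k-1,j}+\sqrt{k+1}\,U_{k+1,j}\big). \tag{S2}
$$

For $k\ne j$, Eq. (S1) implies $|E_j-D_k|\ge(k+j+1)/2$. Hence

$$
|U_{kj}|\le\frac{4x}{\sqrt{k+j+1}}\max_\pm|U_{k\pm1,j}|.
$$

We iterate this inequality $|k-j|$ times and use normalization for the diagonal entry. With $T=U-1$ and $[m]=\max(1,|m|)$, the result is

$$
|T_{kj}|\le\frac{(4x)^{[k-j]}}{\sqrt{k+j+1}}. \tag{S3}
$$

Write $A=U^\dagger aU=a+B$, so that $B=T^\dagger a+aT+T^\dagger aT$. The denominator in Eq. (S3) cancels the square roots in $a$. Summing the geometric series in the last term gives

$$
|B_{kj}|\le(C_0x)^{[k+1-j]} \tag{S4}
$$

with an absolute constant $C_0$. By the Schur test, $2^{\theta n}T2^{-\theta n}$ and $2^{\theta n}B2^{-\theta n}$ have norm $O(x)$ for $|\theta|\le2$ and small $x$.

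We next show that the required transitions are allowed. For fixed indices and $x\to0$, Eqs. (S2) and (S3) give

$$
U_{kj}\simeq x^{k-j}\prod_{r=j+1}^k\frac{\sqrt r}{D_j-D_r}\quad(k>j),\qquad
U_{kj}\simeq x^{j-k}\prod_{r=k}^{j-1}\frac{\sqrt{r+1}}{D_j-D_r}\quad(k<j).
$$

We insert these into $A_{kj}=\sum_iU_{ik}\sqrt{i+1}\,U_{i+1,j}$. Put $s=2k+\sigma$, and let $(y)_d=y(y+1)\cdots(y+d-1)$.

For a downward jump of $d\ge1$ levels, the leading terms have $i=k+t$ with $0\le t<d$. They give

$$
\begin{aligned}
A_{k,k+d}&\simeq\frac{x^{d-1}\sqrt{(k+d)!/k!}}{(d-1)!\,(s+1)_{2d-1}}\sum_{t=0}^{d-1}(-1)^t\binom{d-1}{t}(s+1+t)_d\\
&=(-x)^{d-1}\sqrt{\frac{(k+d)!}{k!}}\;\frac{d\,(s+d)}{(s+1)_{2d-1}}.
\end{aligned} \tag{S5}
$$

The sum is a finite difference, evaluated by repeated use of $(y+1)_d-(y)_d=d\,(y+1)_{d-1}$.

For an upward step, the leading terms have $i=k-1,k,k+1$. They give

$$
A_{k+1,k}\simeq\frac{x^2\sqrt{k+1}}{s+1}\Big[\frac{k}{2s}-\frac{k+1}{s+1}+\frac{k+2}{2(s+2)}\Big]
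=-\frac{x^2\sqrt{k+1}\,(k+\sigma)}{s(s+1)^2(s+2)}. \tag{S6}
$$

Neither leading coefficient vanishes.

Finally, $D_j-D_k=j^2-k^2+\sigma(j-k)$ takes different values for different ordered pairs $j\ne k$, because $\sigma$ is irrational. By Eq. (S1), $|E_j-E_k|\to\infty$ as $j+k\to\infty$ with $j\neq k$, uniformly in $x$.

Consequently, for any finite set of downward jumps and single upward steps, and all sufficiently small $x>0$, two properties hold:

(i) Their amplitudes $A_{kj}$ are nonzero.

(ii) Each of their frequencies $E_j-E_k$ is at least some distance $d_0>0$ from every other transition frequency of the infinite ladder.

## S2. Steady states and the weak-coupling rate equation

A steady state is a density operator that solves $\mathcal L\rho=0$ in the Fock basis. Let $q_l$ be its probability of containing $l$ photons in total, and let $\bar\gamma$ be the smallest loss rate, including $\kappa$. Balancing the loss and drive currents between the sectors $l$ and $l+1$ gives

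$$
\bar\gamma(l+1)q_{l+1}\le2\Omega\sqrt{(l+1)q_lq_{l+1}},\qquad\text{so}\qquad q_{l+1}\le\frac{4\Omega^2q_l}{\bar\gamma^2(l+1)}.
$$

All exponential moments are therefore finite. This justifies $\langle\mathcal L^\dagger O\rangle=0$ for the operators used below. The same bound holds uniformly for truncations in total photon number, and a limit point of their steady states proves existence.

Define the network matrix $h_{mm'}=\Delta_{mm'}-i\gamma_m\delta_{mm'}/2$ and the spectrum

$$
S(\omega)=-2\,\mathrm{Im}\,J^T(\omega-h)^{-1}J=\sum_m\gamma_m|v_m|^2,\qquad v=(\omega-h)^{-1}J. \tag{S7}
$$

We now work in the dressed frame, where $H_K=E_n$ and $a$ is replaced by $A=a+B$.

**Lemma.** *Fix a small $x$, a number $\kappa_0>0$, and the network. Set $\kappa=\lambda^2\kappa_0$, and take any sequence of steady states with $\lambda\to0$ and $\gamma\in I$. Along a subsequence, $\gamma$ converges and the reduced states converge in $\|\cdot\|_*$ to a diagonal state $p$. This distribution is stationary for the rates $R$ in Eq. (7).*

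*Proof.* We first bound the moments uniformly. Let $N_b=\sum_mb_m^\dagger b_m$, $\mathcal N=n+N_b$, $b_J=\sum_mJ_mb_m$, and $X=4^{\mathcal N}$. The only Hamiltonian terms that fail to commute with $X$ are those containing $B$. With $O_\pm=2^{\pm n}O2^{\mp n}$,

$$
\begin{aligned}
2^{-\mathcal N}(\mathcal L^\dagger X)2^{-\mathcal N}={}&\lambda(Zb_J+\text{H.c.})-\tfrac34\sum_m\gamma_mb_m^\dagger b_m\\
&+\kappa\big[A_+^\dagger A_+-\tfrac12(A_+^\dagger A_-+A_-^\dagger A_+)\big].
\end{aligned} \tag{S8}
$$

Here $Z=i(2B_+^\dagger-B_-^\dagger/2)$ is bounded. Since $A_+=a/2+B_+$ and $A_-=2a+B_-$, the square bracket is at most $-n/2+C$.

Let $\gamma_{\min}>0$ be the smallest loss of the linear modes over $I$. The first term of Eq. (S8) is at most $\gamma_{\min}N_b/4+C\lambda^2$. Stationarity then gives

$$
\langle X(\kappa n+\gamma_{\min}N_b)\rangle\le C\lambda^2\langle X\rangle .
$$

For $\lambda\le1$ this implies $\langle X\mathcal N\rangle\le C\langle X\rangle$. Splitting this expectation at $\mathcal N=C+1$ bounds $\langle X\rangle$. Hence

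$$
\langle4^n\rangle\le C,\qquad\langle N_b\rangle\le C\lambda^2, \tag{S9}
$$

with $C$ independent of $\lambda$ and $\gamma$. The first bound makes the reduced states relatively compact in $\|\cdot\|_*$, so we may pass to a convergent subsequence.

Next take $O=|j\rangle\langle k|$. Its stationary equation reads $i(E_j-E_k)\langle O\rangle=O(\lambda^2)$. The limit state is therefore diagonal, and $\langle OA\rangle\to A_{kj}p_j$.

For the column vector $b$ of linear modes, we have exactly

$$
\begin{aligned}
\mathcal L^\dagger(Ob)={}&i(E_j-E_k-h)Ob-i\lambda J\,OA\\
&+i\lambda\big([A^\dagger,O]b_Jb+[A,O]b_J^\dagger b\big)+\kappa(\mathcal D^\dagger[A]O)b .
\end{aligned}
$$

By the Cauchy–Schwarz inequality and Eq. (S9), the second line has expectation $O(\lambda^2(j+k+1))$. Since $\|(\omega-h)^{-1}\|\le2/\gamma_{\min}$ for real $\omega$,

$$
\langle Ob\rangle=\lambda(E_j-E_k-h)^{-1}J\langle OA\rangle+O\big(\lambda^2(j+k+1)\big). \tag{S10}
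$$

Finally, let $F$ be real, diagonal, and of finite rank. Its stationary equation is

$$
0=2\,\mathrm{Re}\big(i\lambda\langle[A^\dagger,F]b_J\rangle\big)+\kappa\langle\mathcal D^\dagger[A]F\rangle ,
$$

where $[A^\dagger,F]=\sum_{jk}A_{kj}(F_k-F_j)|j\rangle\langle k|$. These coefficients decay exponentially by Eq. (S4). We may thus insert Eq. (S10), divide by $\lambda^2$, and take the limit term by term. The result is

$$
\sum_{jk}p_jA_{kj}^2\,[\kappa_0+S(E_j-E_k)]\,(F_k-F_j)=0, \tag{S11}
$$

which is the stationarity of $p$. ∎

## S3. Loss-dependent populations and the linear network

We prove Theorem 1 by choosing a set of rates, realizing them with resonators, and bounding the remaining transitions.

*Choice of rates.* By compactness of $I$, we can truncate the target to $0\le j\le N$, renormalize it, and add a small uniform distribution, with total error below $\epsilon/8$. We may then assume $P_j(\gamma)>1/\mu$ for some $\mu>1$.

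Regard this target as a function of $y=\gamma/(1+\gamma)$, and extend it to $[0,1]$ by its endpoint values. Let $P^{(l)}$ be its value at $y=l/L$. Bernstein's theorem states that $\sum_l\binom Lly^l(1-y)^{L-l}f(l/L)\to f(y)$ uniformly for continuous $f$. We can therefore fix $L$ so that the right side of Eq. (8) has a further error below $\epsilon/8$.

Set $M=N+L+1$. On the levels $0,\dots,M$, prescribe the following rates $r$:

| Transition | Range | Rate |
|---|---|---|
| $j\to j+1$ | $0\le j\le N$ | $\delta^2\mu^j$ |
| $M-l\to M-l-1$ | $0\le l<L$ | $\gamma$ |
| $M-l-1\to M-l$ | $0\le l<L$ | $1$ |
| $M-l\to j$ | $0\le l\le L$, $0\le j\le N$ | $\delta\binom Ll\big(\mu^jP_j^{(l)}-\mu^{j-1}P_{j-1}^{(l)}\big)$ |

Here $\delta>0$ and $P_{-1}^{(l)}=0$. All rates are positive, all listed transitions are distinct, and every upward transition is a single step. The chain is irreducible. Let $\pi$ be its stationary distribution.

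Balance the currents across the cut between $j$ and $j+1$, for $j\le N$. The rates in the last row telescope, leaving

$$
\pi_j=\frac1\delta\sum_{l=0}^L\binom Ll\pi_{M-l}P_j^{(l)}. \tag{S12}
$$

Summing over $j$ shows that the levels above $N$ carry total probability at most $\delta$.

The cuts between these upper levels give, for $0\le l<L$,

$$
\pi_{M-l-1}=\gamma\,\pi_{M-l}+\delta\mu^N\sum_{i=0}^l\binom LiP_N^{(i)}\pi_{M-i}. \tag{S13}
$$

By induction, $\pi_{M-l}=\pi_M[\gamma^l+O(\delta)]$ uniformly on $I$. Inserting this into Eq. (S12) and normalizing yields Eq. (8) as $\delta\to0$. We fix $\delta$ so that

$$
\|\pi(\gamma)-P(\gamma)\|_*<\epsilon/2\qquad(\gamma\in I) \tag{S14}
$$

for the original target.

*Realization by resonators.* Take $x$ small enough that (i) and (ii) hold for the listed transitions, and let $\kappa_0>0$. For each listed transition $e=(j\to k)$, introduce a mode $b_e$ at detuning $\nu_e=E_j-E_k$. Write $r_e/A_{kj}^2=w_e$ for a constant rate and $r_e/A_{kj}^2=\gamma w_e$ for the second row. Let $\eta>0$ be small. Disconnected parts of the network contribute additively to $S$.

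For a constant rate, give $b_e$ the loss $\eta$ and the coupling $J_e=\sqrt{\eta w_e}/2$. Its contribution is

$$
\frac{w_e\,\eta^2/4}{(\omega-\nu_e)^2+\eta^2/4}.
$$

This equals $w_e$ at $\nu_e$ and is $O(\eta^2)$ at distances of at least $d_0$.

For the second row, first take the modes $b_e$ lossless, with $J_e=\sqrt{\eta w_e}$. Couple each to $c$ with strength $G=\sqrt\eta$. The mode $c$ has zero detuning and no direct coupling to $a$. In this block, Eq. (S7) gives $S=\gamma|v_c|^2$, where

$$
(\omega-\nu_e)v_e-Gv_c=J_e,\qquad(\omega+i\gamma/2)v_c=G\sum_ev_e. \tag{S15}
$$

At $\omega=\nu_e$, the first equation gives $v_c=-J_e/G$, so $S=\gamma w_e$ exactly. At distances of at least $d_0$ from all the $\nu_e$ in this block,

$$
v_c=\frac{G\sum_eJ_e/(\omega-\nu_e)}{\omega+i\gamma/2-G^2\sum_e1/(\omega-\nu_e)}=O(\eta),
$$

because the denominator has modulus at least $\gamma_-/2$.

This block has no real eigenvalue. Indeed, a corresponding eigenvector would have $v_c=0$. Since the $\nu_e$ are distinct, it would be supported on one mode $b_e$, contradicting $\sum_ev_e=0$. The resolvent is therefore uniformly bounded for real $\omega$ and $\gamma\in I$. A sufficiently small positive intrinsic loss on these modes then changes $S$ by a uniformly small amount.

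We can thus choose a network with positive losses such that, throughout $I$, $|S(\nu_e)-r_e/A_{kj}^2|\le\kappa_0$ for listed transitions and $S\le\kappa_0$ at all other transition frequencies. Setting $r=0$ for unlisted transitions, we obtain

$$
0\le R_{j\to k}-r_{j\to k}\le2\kappa_0A_{kj}^2\qquad(j\ne k). \tag{S16}
$$

The network contains $(N+1)(L+2)+2L+1$ modes.

*Remaining transitions.* Let $p$ be any limit supplied by the Lemma. From here on, constants depend on the prescribed chain and on $I$, but not on $x$ or $\kappa_0$.

For $l\ge M$, no listed transition crosses the cut between $l$ and $l+1$. The downward current is at least $\kappa_0A_{l,l+1}^2p_{l+1}\ge\kappa_0p_{l+1}/2$. Bounding the upward current by Eqs. (S4) and (S16) gives

$$
p_{l+1}\le8\sum_{j\le l}(C_0x)^{2(l+2-j)}p_j .
$$

Multiply by $2^{l+1}$ and sum over $l\ge M$. The finite quantity $\tau=\sum_{l>M}2^lp_l$ obeys $\tau\le Cx^4(2^M+\tau)$, so $\tau=O(x^4)$.

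On the levels $0,\dots,M$, Eq. (S16) shows that $p$ solves the balance equations of the prescribed chain with residual $O(\kappa_0)$. That finite generator has a one-dimensional kernel and depends continuously on $\gamma\in I$. Its inverse on vectors of zero sum is therefore uniformly bounded. It follows that

$$
\|p-\pi\|_*\le C(x^4+\kappa_0).
$$

By Sec. S1, undoing the dressing adds an error $O(x)$. With Eq. (S14), this gives

$$
\|UpU^\dagger-P(\gamma)\|_*<\epsilon/2+C(x+\kappa_0). \tag{S17}
$$

Choose $x$ and $\kappa_0$ so that $C(x+\kappa_0)<\epsilon/4$, and then fix the network. If Eq. (4) failed for arbitrarily small $\lambda$, the Lemma and the continuity of $P$ would produce a limit contradicting Eq. (S17). Hence Eq. (4) holds for all sufficiently small $\lambda>0$, uniformly in $\gamma$ and in the choice of steady state. This proves Theorem 1. ∎

## S4. Weak-drive correlation functions at arbitrary nonlinearity

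Let $\mathsf h$ be the complex symmetric single-photon matrix of all modes, including $a$, with the losses on its diagonal. Let $e_a$ be the unit vector of the Kerr mode.

To leading order in $\Omega$, normally ordered moments factorize into one- and two-photon amplitudes $\psi$ and $\Psi$ [21]. These satisfy

$$
\mathsf h\psi=-\Omega e_a,\qquad
\mathsf h\Psi+\Psi\mathsf h+2\chi\Psi_{aa}e_ae_a^T=-\Omega(e_a\psi^T+\psi e_a^T).
$$

Define $Y$ by $\mathsf hY+Y\mathsf h=e_ae_a^T$. Substitution gives

$$
\Psi=\psi\psi^T-\frac{2\chi\psi_a^2}{1+2\chi Y_{aa}}\,Y. \tag{S18}
$$

The intracavity correlation is thus $|1+2\chi Y_{aa}|^{-2}$. Here $Y_{aa}=i\int_0^\infty u(t)^2dt$, with $u(t)=(e^{-i\mathsf ht})_{aa}$. Conservation of probability gives $\kappa\int_0^\infty|u|^2dt\le1$, which proves the lower bound quoted in the main text.

For the detected field, put $\alpha=\beta+\xi^T\psi$. Its intensity is $|\alpha|^2$, and

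$$
g^{(2)}_{\rm out}(0)=|z(\gamma)|^2,\qquad
z=1-\frac{2\chi\psi_a^2\,\xi^TY\xi}{(1+2\chi Y_{aa})\,\alpha^2}. \tag{S19}
$$

Now use units $\kappa=1$, set $\lambda=1$, and write $h_a=\Delta-i/2$. Take $c$ at zero detuning, together with $K+1$ pairs of modes $b_m^\pm$, $m=0,\dots,K$. Each pair has detunings $\pm\nu_m=\pm(m+1)$ and losses $\eta\theta_m>0$. Couple every $b_m^\pm$ to $a$ with strength $\sqrt\eta$. For $m\ge1$, also couple $b_m^+$ to $c$ with strength $\sqrt\eta$. The detection coefficients are

$$
\beta=\Omega,\qquad\xi_m^+=u_m,\qquad\xi_m^-=1,
$$

with zero weight on $a$ and $c$. The complex numbers $u_m$ remain free.

At $\eta=0$, the matrix $\mathsf h$ is diagonal with distinct entries, since $\Delta\ne0$. Nondegenerate perturbation theory therefore applies uniformly on $I$. For eigenvalues $\varepsilon_i$ and eigenvectors normalized by $v_i^Tv_i=1$,

$$
Y=\sum_{ij}\frac{(v_i)_a(v_j)_a}{\varepsilon_i+\varepsilon_j}\,v_iv_j^T. \tag{S20}
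$$

For the paired modes,

$$
(v_m^\pm)_a=\frac{\sqrt\eta}{\pm\nu_m-h_a}+O(\eta),\qquad
\varepsilon_m^++\varepsilon_m^-=\eta\,Q_m(\gamma)+o(\eta),
$$

where

$$
Q_m(\gamma)=q_m+\frac{1-\delta_{m0}}{\nu_m+i\gamma/2},\qquad
q_m=\frac1{\nu_m-h_a}+\frac1{-\nu_m-h_a}-i\theta_m .
$$

Both $q_m$ and $Q_m$ have negative imaginary parts, so neither vanishes. All other sums $\varepsilon_i+\varepsilon_j$ stay away from zero.

For every $i$ we have $(\xi^Tv_i)(v_i)_a=O(\sqrt\eta)$. Only the resonant pairs therefore survive in $\xi^TY\xi$ as $\eta\to0$. Moreover, $Y_{aa}\to1/(2h_a)$, $\psi_a\to-\Omega/h_a$, and $\alpha=\Omega[1+O(\sqrt\eta)]$. The last relation proves the statement about the intensity. Equation (S19) becomes

$$
z(\gamma)\longrightarrow1-\frac{4\chi}{h_a(h_a+\chi)}\sum_{m=0}^K\frac{u_m}{(h_a^2-\nu_m^2)\,Q_m(\gamma)}, \tag{S21}
$$

locally uniformly in $u$.

The function $1/Q_0$ is constant. For $m\ge1$,

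$$
\frac1{Q_m(\gamma)}=\frac1{q_m}-\frac1{q_m^2}\,\frac1{i\gamma/2+\nu_m+1/q_m}.
$$

Choose the $\theta_m$ so that the $K$ numbers $\nu_m+1/q_m$ are distinct. The Cauchy matrix with entries $(i\gamma^{(k)}/2+\nu_m+1/q_m)^{-1}$ is then invertible. Consequently, the limit (S21) defines an affine map from $u$ onto all vectors $(z(\gamma^{(1)}),\dots,z(\gamma^{(K)}))\in\mathbb C^K$.

Choose a preimage of $(\sqrt{g_1},\dots,\sqrt{g_K})$ and a $K$-dimensional affine slice through it on which this map is invertible. For small $\eta$, the exact maps are holomorphic near this point and converge together with their derivatives. By the inverse function theorem, every sufficiently small $\eta>0$ admits a nearby $u$ with $z(\gamma^{(k)})=\sqrt{g_k}$ exactly for all $k$. This proves Theorem 2. ∎
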